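\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainquestion*}{Main Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\col}{\operatorname{col}}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pow}{\mathcal P}
\newcommand{\cat}{{}^\frown}

\title{Forcing from the atomic diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

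\begin{abstract}
We show that the membership relation of a countable model $M$ of $\ZFC$ computes a presentation of a forcing extension $M[G]$, for every forcing notion in $M$. Hamkins, Miller and Williams had obtained this from the $\Delta_0$-diagram. Conversely, every presentation of $M[G]$ computes a presentation of $M$ together with $G$. This equivalence holds for the atomic, $\Delta_0$, $\Sigma_n$ and elementary diagrams alike, and it answers a question of those authors. Assuming that $\ZF$ has a transitive model, we prove that the first result is sharp in two ways. The atomic diagram of $M$ need not compute the $\Delta_0$-diagram of any forcing extension. And the result is false for models of $\ZF$, even with dependent choice, although there one Turing jump always suffices.
\end{abstract}

\maketitle

\section{Introduction}

Hamkins, Miller and Williams \cite{HMW20} studied forcing from the standpoint of computable structure theory. Their main theorem concerns a model $M$ of $\ZF$ presented on the natural numbers, with a forcing notion $\P\in M$. The atomic diagram of $M$ computes an $M$-generic filter $G\subseteq\P$. The $\Delta_0$-diagram, in the sense of the L\'evy hierarchy, computes a presentation of $M[G]$ with its $\Delta_0$-diagram, and likewise for the higher diagrams. Thus they build the filter from the membership relation alone, but use a stronger oracle to build the extension. They also show that the membership relation cannot uniformly recognize even the empty set or the subset relation.

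\begin{mainquestion*}
Does the atomic diagram of a countable model of set theory compute a presentation of a forcing extension? Exactly which oracles compute a given extension?
\end{mainquestion*}

The answer to the first question is yes for $\ZFC$ and no for $\ZF$. All our models are countable, and unless we say otherwise they may be ill-founded or $\omega$-nonstandard. A \emph{presentation} is an isomorphic copy with domain $\omega$. We write $\DC$ for dependent choice.

\begin{maintheorem}[Forcing from the atomic diagram]\label{MT1}
Suppose that $X$ computes the atomic diagram of a presentation of $M\models\ZF$ and an $M$-generic filter $G\subseteq\P\in M$.
\begin{enumerate}
\item If $M\models\ZFC$, or more generally if $M[G]\models\DC$, then $X$ computes the atomic diagram of a presentation of $M[G]$.
\item In every case, $X'$ computes the atomic diagram of a presentation of $M[G]$.
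\end{enumerate}
\end{maintheorem}

By \cite{HMW20}, the atomic diagram always computes such a filter. Like their procedure for the filter, ours uses finitely many elements of $M$ as parameters. Over $\ZFC$ we can also reverse the process, and so answer the second question.

\begin{maintheorem}[The degrees of a forcing extension]\label{MT2}
Let $M[G]$ be a set-forcing extension of $M\models\ZFC$. Let ``diagram'' mean any one of the atomic, $\Delta_0$, $\Sigma_n$ or full elementary diagrams. The following are equivalent for every oracle $X$.
\begin{enumerate}
\item $X$ computes the diagram of a presentation of $M[G]$.
\item $X$ computes the diagram of a presentation of $M$ in which the copy of $G$ is $X$-computable.
\end{enumerate}
\end{maintheorem}

At the end of \cite[Section 5]{HMW20} it is asked whether a presentation of $M[G]$ can be so simple that its $\Delta_0$-diagram computes the $\Delta_0$-diagram of no presentation of $M$. The theorem shows that this never happens.

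It is natural to want more from Main Theorem \ref{MT1}: the $\Delta_0$-diagram in the conclusion, or no choice in the hypothesis. Neither is possible.

\begin{maintheorem}[Sharpness]\label{MT3}
Assume that $\ZF$ has a transitive model, and let $K$ be the minimal one. There is an oracle $X$ with the following properties.
\begin{enumerate}
\item $X$ computes the atomic diagram of a presentation of $K$, but not the $\Delta_0$-diagram of any presentation of any set-forcing extension of $K$.
\item $X$ computes the atomic diagram of a presentation of a transitive model $M\models\ZF+\DC$, but not the atomic diagram of any presentation of any extension of $M$ by $\Col(\omega,\omega_1)$.
\end{enumerate}
\end{maintheorem}

The positive results come from a jump inversion theorem for models of set theory. Two jumps of the atomic diagram suffice to build $M[G]$, and we remove both jumps. This is possible because the types which a priority construction has to respect are sets of small rank, and the atomic diagram decides every relation that is a \emph{set} in the model. The priority argument belongs to a familiar family, going back to Goncharov \cite{Gon78} and Peretyat'kin \cite{Per78} and to the work of Solovay, Marker and Knight on models of arithmetic (see \cite{Kni87}). Our Lemma \ref{jump} is a variant of the strong jump inversion theorem of Calvert, Frolov, Harizanov, Knight, McCoy, Soskova and Vatev \cite{CFH18}, arranged so that it can be iterated. Pakhomov \cite{Pak22} and Maia \cite{Mai26} invert jumps for models of set theory and arithmetic by changing the signature. Here the signature remains $\{\in\}$.

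Section \ref{S.local} measures what the atomic diagram knows, and Sections \ref{S.jump} and \ref{S.forcing} prove the inversion theorem and Main Theorem \ref{MT1}. Section \ref{S.ground} proves Main Theorem \ref{MT2}. The two parts of Main Theorem \ref{MT3} are proved in Sections \ref{S.delta} and \ref{S.choice}.

\section{What the atomic diagram does know}\label{S.local}

Three hierarchies will occur. We write $\Sigma_n$ for the L\'evy hierarchy and $\Sigma^0_n$ for the arithmetical hierarchy. An \emph{$\exists_n$ formula} is a prenex formula in $\{\in,=\}$ with $n$ alternating blocks of quantifiers, the first existential, where bounded quantifiers count. \emph{Existential} means $\exists_1$. We say that $X$ \emph{computes} a model if it computes the atomic diagram of some presentation of it. As in \cite{HMW20}, $M[G]$ consists of the $\P$-names of $M$ modulo equality forced by a condition in $G$, and $\tau_G$ is the element given by $\tau$.

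The first lemma is a version of the decoding of ordered pairs in \cite[Section 4]{HMW20}.

\begin{lemma}\label{code}
For each $k$ there is an existential formula $\rho_k(\bar c,x_1,\dots,x_k)$ such that, provably in $\ZF$, every $R\subseteq v^k$ is defined by $\rho_k$ from suitable parameters $\bar c$. Hence the atomic diagram of a presentation $N\models\ZF$ decides each $k$-ary relation that is a set in $N$.
\end{lemma}

\begin{proof}
Let $C=v^k\times\{v\}$, a copy of $v^k$ disjoint from $v$, and let $S\subseteq C$ be the copy of $R$. Let $F_i$ be the set of all $\{c,x\}$ where $c\in C$ and $x$ is its $i$th coordinate. The formula
\[\pi_i(c,x):\qquad c\in C\wedge x\in v\wedge\exists w\in F_i\,(c\in w\wedge x\in w)\]
says that $x$ is the $i$th coordinate of $c$. So $R$ is defined by $\exists c\in S\,\bigwedge_i\pi_i(c,x_i)$. The same applies to $v^k\setminus R$, which gives the last assertion.
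\end{proof}

We call this particular tuple $\bar c$ the \emph{code} of $R$.

A formula is \emph{local} if it has the form ``there is a limit ordinal $\lambda$ with $\bar x\in V_\lambda$ and $V_\lambda\models\varphi(\bar x)$.'' A function is local if its graph is. We use freely the following standard facts of $\ZF$. Every $\Sigma_1$ formula is equivalent to a local one, and the power set operation is local. Local formulae are closed, effectively, under $\wedge$, $\vee$, $\exists$ and bounded $\forall$, the last by Replacement. Consequently local functions are closed under composition, images of sets, and transfinite recursion. In $\ZFC$ every $\Sigma_2$ formula is equivalent to a local one, since $V_\lambda\prec_{\Sigma_1}V$ whenever $\lambda=\beth_\lambda$.

\begin{lemma}\label{three}
Every local formula is effectively equivalent in $\ZF$ to a $\Sigma_2$ formula, and also to an $\exists_3$ formula.
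\end{lemma}

\begin{proof}
The sets $V_\lambda$ with $\lambda$ a limit are exactly the nonempty transitive sets $v$ which contain all subsets of their elements and satisfy ``every set belongs to a level of the cumulative hierarchy.'' This is a $\Pi_1$ description, which gives the first claim.

Transitivity is a universal statement, and closure under subsets is $\forall\exists$. So for the second claim it suffices to express $(v,\in)\models\varphi(\bar x)$ in $\exists_3$ form. Let the variables of $\varphi$ be $x_1,\dots,x_k$. We assert that there are sets $C,F_1,\dots,F_k$, and a set $S_\psi\subseteq C$ for each subformula $\psi$, with the following properties, where $\pi_i$ is the existential formula above.
\begin{itemize}
\item Each $\pi_i$ is a function from $C$ to $v$, and together they map $C$ onto $v^k$.
\item The sets $S_\psi$ obey Tarski's clauses for atomic formulae and connectives.
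\item An element $c\in C$ lies in $S_{\exists x_i\psi}$ if and only if there is $c'\in S_\psi$ such that $\exists y\,(\pi_j(c,y)\wedge\pi_j(c',y))$ for every $j\neq i$.
\item Some element of $S_\varphi$ has the required coordinates $\bar x$.
\end{itemize}
Each of these conditions is $\forall\exists$.
\end{proof}

\begin{definition}
Let $N$ be a presentation of a model of $\ZF$. An oracle $Y$ \emph{surveys} $N$ if the set of local statements with parameters that are true in $N$ is c.e.\ in $Y$. An \emph{$X$-chart} on $V_\theta^N$ is a bijection $\iota:\omega\to V_\theta^N$ under which every relation on $V_\theta$ of standard arity that is a set in $N$ pulls back to an $X$-computable relation.
\end{definition}

An oracle that surveys $N$ computes every local function of $N$. By Lemma \ref{three}, $N$ is surveyed by the double jump of its atomic diagram, by the jump of its $\Delta_0$-diagram, and by its $\Sigma_1$-diagram. Both notions pass to forcing extensions.

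\begin{lemma}\label{extension}
Suppose that $Y$ surveys a presentation $M\models\ZF$ and enumerates an $M$-generic filter $G\subseteq\P$. Then $Y$ surveys a presentation of $M[G]$ for which $\tau\mapsto\tau_G$ is $Y$-computable. If moreover $X\le_T Y$ computes $G$ and the atomic diagram of $M$, then $Y$ computes an $X$-chart on $V_{\omega+\omega}^{M[G]}$.
\end{lemma}

\begin{proof}
The class of names and the forcing relation for each $\Delta_0$ formula are $\Delta_1$ in $\P$, uniformly in the formula. So $Y$ enumerates the names and decides equality and membership between their values by searching through $G$. This gives the presentation.

Define $\Nm_\beta=\bigcup_{\gamma<\beta}\Pow(\Nm_\gamma\times\P)$ and $\dot V_\beta=\Nm_\beta\times\P$. These are local functions of $\beta$. By induction, $\dot V_\beta$ is forced to be the $V_\beta$ of the extension: a name $\tau$ for a subset of $V_\gamma$ can be replaced by $\{(\sigma,p)\in\Nm_\gamma\times\P:p\Vdash\sigma\in\tau\}$. Thus a local statement about $\bar\tau_G$ is true just in case, for some limit $\lambda$, a condition in $G$ forces the corresponding $\Delta_0$ statement about $\bar\tau$ and $\dot V_\lambda$. This is c.e.\ in $Y$.

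For any name $\dot R$, the relations $p\Vdash\bar\tau\in\dot R$ and $p\Vdash\bar\tau\notin\dot R$, restricted to names in $\Nm_{\omega+\omega}$, are sets in $M$. By Lemma \ref{code} they are $X$-computable, and so $X$ decides whether $\bar\tau_G\in\dot R_G$. This applies in particular to equality. Listing the first name in $\Nm_{\omega+\omega}$ for each value gives the chart.
\end{proof}

\section{Removing a jump}\label{S.jump}

In this section $N$ is any countably infinite set. For $\bar b\in N^n$ and $h\in n^m$, let $\bar b\circ h$ be the tuple $(b_{h(0)},\dots,b_{h(m-1)})$. A \emph{labelling} is a function $t:N^{<\omega}\to\omega$. An oracle $X$ \emph{lists} $t$ if there is a surjection $g:\omega\to N$ such that $s\mapsto t(g\circ s)$ is an $X$-computable function on $\omega^{<\omega}$.

\begin{lemma}\label{jump}
Let $t$ and $u$ be labellings and $X$ an oracle satisfying the following.
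\begin{enumerate}
\item[(a)] The range of $t$ is $X$-c.e. From $t(\bar b)$ and $h$, the oracle $X$ computes the length of $\bar b$ and the label $t(\bar b\circ h)$.
\item[(b)] There is an $X$-computable relation ``$p$ fits $(h,v)$'' such that, for $p$ in the range of $t$, $p$ fits $(h,u(\bar a))$ if and only if some $\bar b$ has $t(\bar b)=p$ and $\bar b\circ h=\bar a$.
\item[(c)] There is a surjection $a:\omega\to N$ such that $X'$ computes from $s$ both $u(a\circ s)$ and an $X$-c.e.\ index for a cover of $a\circ s$.
\end{enumerate}
Here a \emph{cover} of $\bar a$ is a set $W\subseteq\{u(\bar a\cat c):c\in N\}$ such that whenever $\bar b\circ h=\bar a$ and $i<|\bar b|$, the label $t(\bar b)$ fits $(h\cat i,v)$ for some $v\in W$.

Then $X$ lists $t$.
\end{lemma}

\begin{proof}
We first define, partially and computably in $X'$, a tuple $\bar a(\bar v)$ and an $X$-c.e.\ index $F(\bar v)$ for finite sequences $\bar v$ of numbers. Tuples are handled through their indices under $a$. Let $\bar a(\emptyset)$ be empty.
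\begin{itemize}
\item If $|\bar v|=2k$, then $F(\bar v)$ is an index for $\omega\times\{u(\bar a(\bar v)\cat a_k)\}$, and $\bar a(\bar v\cat v)=\bar a(\bar v)\cat a_k$.
\item If $|\bar v|=2k+1$, then $F(\bar v)$ is an index for $\{k\}\times W$, where $W$ covers $\bar a(\bar v)$. We let $\bar a(\bar v\cat v)=\bar a(\bar v)\cat a_j$ for the least $j$ with $u(\bar a(\bar v)\cat a_j)=v$, if there is one.
\end{itemize}
Fix total $X$-computable approximations $F_r$ converging to $F$ on its domain.

Say that $p'$ \emph{extends} $p$ if $p'$ labels a tuple and $p$ labels an initial segment of it. The construction keeps a label $p$ in the range of $t$ and a stack $(i_1,v_1),\dots,(i_m,v_m)$. It maintains the requirement that $p$ fits $(h_l,v_l)$ for all $l\le m$, where $h_l=(i_1,\dots,i_l)$. We start with $t(\emptyset)$ and the empty stack. At stage $r\geq1$ we do two things.

First, if $F_r(v_1,\dots,v_{l-1})\ne F_{r-1}(v_1,\dots,v_{l-1})$ for some $l\le m$, we delete all entries from the least such $l$ onward. Second, let $\bar v$ be the sequence of the remaining $v_l$. We search for $r$ steps for a label $p'$ extending $p$ and a pair $(i,v)$ in the set with index $F_r(\bar v)$, such that the requirement holds for $p'$ and the stack with $(i,v)$ appended. If we find them, we append $(i,v)$ and replace $p$ by $p'$.

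We claim that each position $m$ of the stack eventually receives a permanent entry, and that the permanent entries satisfy $v_m=u(\bar a_m)$, where $\bar a_m=\bar a(v_1,\dots,v_m)$. Suppose this holds through position $m$, and let $\bar v=(v_1,\dots,v_m)$. Then $F(\bar v)$ is defined. Go to a stage after which these entries are in place and $F_r(\bar v)$ is constant. Any entry in position $m+1$ from then on is permanent. It was drawn from the set with index $F(\bar v)$, since otherwise it would have been deleted, so it has the required property.

If no such entry ever appears, then $p$ never changes again. By (b) there is $\bar b$ with $t(\bar b)=p$ and $\bar b\circ h_m=\bar a_m$. If $m=2k$, the search can succeed with $p'=t(\bar b\cat a_k)$ and $i=|\bar b|$. If $m=2k+1$, lengthen $\bar b$ until $|\bar b|>k$. The search can then succeed with $p'=t(\bar b)$, by the definition of a cover. So the search eventually does succeed, a contradiction. This proves the claim.

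Let $g(i_m)$ be the last entry of $\bar a_m$. For each $m$, every sufficiently late $p$ labels some $\bar b$ with $\bar b\circ h_m=\bar a_m$, so $g$ is well defined. The two cases in the definition of $F$ make $g$ surjective and total. Given $s$, choose $m$ so that the range of $h_m$ includes that of $s$. For such a $\bar b$ we have $g\circ s=\bar b\circ s$, so $t(g\circ s)$ is obtained from $p$ and $s$ by (a). The successive labels $p$ extend one another, so any of them which is long enough gives the same answer. Hence $X$ computes $t(g\circ s)$.
\end{proof}

\section{Computing the extension}\label{S.forcing}

Fix a presentation $N\models\ZF$, a limit ordinal $\alpha$ of $N$, and an $X$-chart $\iota$ on $V_{\alpha+\omega}^N$. Let $A=V_\alpha^N$. The following definitions are made inside $N$. An \emph{$A$-formula} is a formula with parameters from $A$ and a constant for $A$ itself, coded as an element of $A$. A finite tuple $\bar b$ has three types, each of which also records its length.
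\begin{itemize}
\item $q(\bar b)$ records the relations $b_i\in b_j$ and $b_i=b_j$, which entries lie in $A$, and the values of those entries.
\item $e(\bar b)$ is the set of existential $A$-formulae true of $\bar b$.
\item $d(\bar b)$ is the set of $\Delta_0$ $A$-formulae true of $\bar b$.
\end{itemize}
For $t$ any of $q,e,d$, let
\[t^+(\bar a)=\{(t(\bar b),h):\bar b\circ h=\bar a\}.\]
All these objects lie in $V_{\alpha+\omega}$, and we identify them with numbers by means of $\iota$. Restricted to tuples of standard length, they are labellings.

Every operation on $V_{\alpha+\omega}$ that is definable in $N$ is a set in $N$, and hence is $X$-computable. In particular $X$ finds the elements representing standard numbers, maps $h$ and formulae. It follows that conditions (a) and (b) of Lemma \ref{jump} hold for $t$ and $u=t^+$, where $p$ fits $(h,v)$ when $(p,h)\in v$. For (a), note that the range of $t$ consists of those $p$ with $(p,\emptyset)\in t^+(\emptyset)$ whose recorded length is standard. This is true even when $N$ is $\omega$-nonstandard.

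To verify (c) we need to bound the quantifier in the definition of $t^+$. An \emph{embedding} is an injection preserving $\in$ and $\notin$. The tagging device in the next proof is familiar; compare \cite{Ham13} and \cite[Section 2]{HMW20}.

\begin{lemma}[$\ZF$]\label{tags}
Let $T$ be a transitive set, $F$ a finite set, and $j:T\to V_\gamma$ an embedding, with $\gamma\geq\omega$. Then $j$ extends to an embedding of $T\cup F$ into $V_{\gamma+\omega}$ which maps $F\setminus T$ outside $V_\gamma$. In particular, existential formulae are absolute to $V_\lambda$ for every limit $\lambda>\omega$.
\end{lemma}

\begin{proof}
Choose distinct sets $\tau_y$ of rank $\gamma+1$ for $y\in F\setminus T$, and define recursively
\[j(y)=\{j(x):x\in y\cap(T\cup F)\}\cup\{\tau_y\}.\]
The new values have rank greater than $\gamma+1$, so no tag is a value of $j$. The tags make $j$ injective, and hence $j(x)\in j(y)\Leftrightarrow x\in y$ for $y\in F\setminus T$. If $y\in T$ and $x\in F\setminus T$, then $x\notin y$ by transitivity and $j(x)\notin j(y)$ by rank. For the last assertion, take $j$ to be the identity on a $V_\gamma$ containing the parameters, with $\gamma<\lambda$.
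\end{proof}

So $e$ is a local function, as are $q$ and $d$. Say that $t$ \emph{reflects} if there is a local function $\beta$ such that every $(p,h)\in t^+(\bar a)$ is witnessed by a tuple from $V_{\beta(\bar a)}$. Let $(*)$ be the following hypothesis:
\[N\models\AC,\qquad\text{or}\qquad\alpha=\omega\text{ and }N\models\DC.\tag{$*$}\]

\begin{lemma}\label{reflect}
The type $q$ always reflects, $e$ reflects under $(*)$, and $d$ reflects if $N\models\AC$.
\end{lemma}

\begin{proof}
Work in $N$. Let $\bar b\circ h=\bar a$, and let $\gamma>\alpha$ be least such that $V_\gamma$ contains the entries of $\bar a$. For $q$, Lemma \ref{tags} gives the bound $\gamma+\omega$. For $d$, take an elementary substructure of a large $V_\mu$ which includes $V_\gamma$ and $\bar b$ and has size $|V_\gamma|$. Its collapse fixes $V_\gamma$ pointwise and preserves $d(\bar b)$. This gives the bound $|V_\gamma|^+$.

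For $e$, use $(*)$ to find a set $Z$ of size at most $|A|$ which contains the entries of $\bar b$ and witnesses for all formulae in $e(\bar b)$, and has the following closure properties. For distinct $x,y\in Z$ it contains an element of $x\mathbin\triangle y$. For $x\in Z$ with $x\not\subseteq V_\gamma$ it contains an element of $x\setminus V_\gamma$. Then $V_\gamma\cup Z$ is extensional. Its collapse $\pi:V_\gamma\cup Z\to T$ fixes $V_\gamma$ pointwise. The ranks of elements of $T$ form an ordinal, and at most $|A|$ of them are $\geq\gamma$. Hence $T\subseteq V_{\gamma+|A|^+}$.

We have $e(\bar b)\subseteq e(\pi\bar b)$ because the witnesses are in $Z$. Conversely, Lemma \ref{tags} extends $\pi^{-1}$ to any finite set of witnesses for a formula in $e(\pi\bar b)$. So $e(\pi\bar b)=e(\bar b)$, and $\gamma+|A|^+$ is a bound.
\end{proof}

\begin{lemma}\label{onestep}
If $t$ reflects, and $X'$ surveys $N$ and computes $\iota$, then $X$ lists $t$.
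\end{lemma}

\begin{proof}
By reflection, $t^+$ is a local function. So is $\bar a\mapsto\{t^+(\bar a\cat c):c\in V_{\beta(\bar a)}\}$, and by reflection again its value is a cover of $\bar a$. This value belongs to $V_{\alpha+\omega}$. So $X'$ can find its number under $\iota$, from which $X$ enumerates its elements. Thus Lemma \ref{jump} applies.
\end{proof}

\begin{theorem}[Jump inversion]\label{inversion}
Let $N$, $\alpha$ and the $X$-chart $\iota$ be as above.
\begin{enumerate}
\item If $X'$ surveys $N$ and computes $\iota$, then $X$ computes the atomic diagram of a copy of $N$.
\item Under $(*)$, the same follows if merely $X''$ surveys $N$ and computes $\iota$.
\item If $N\models\AC$, and $X'$ surveys $N$ and computes $\iota$, then $X$ computes the $\Delta_0$-diagram of a copy of $N$.
\end{enumerate}
In each case, every external $U\subseteq A$ for which $\iota^{-1}[U]$ is $X$-computable is also $X$-computable in the new copy.
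\end{theorem}

\begin{proof}
If $X$ lists $q$ by a surjection $g$, then $X$ decides $g(i)=g(j)$, $g(i)\in g(j)$ and $g(i)\in U$. Discarding repetitions gives the required copy. If $X$ lists $d$, it decides all $\Delta_0$ formulae in addition. So (1) and (3) follow from Lemmas \ref{reflect} and \ref{onestep}.

For (2), those lemmas applied to the oracle $X'$ show that $X'$ lists $e$, say by a surjection $a$. We verify condition (c) of Lemma \ref{jump} for $t=q$, $u=q^+$ and this $a$. The statement $(p,h)\in q^+(\bar a)$ is expressed by an existential $A$-formula. So $q^+(\bar a)$ is a function of $e(\bar a)$, this function belongs to $N$, and $X'$ computes $q^+(a\circ s)$.

It remains to find covers. In $N$, say that $\bar c$ \emph{serves} $\bar a$ if $\rho_2(\bar c,i,y)$ defines a function $i\mapsto f(i)$ on $A$, and every existential $A$-formula $\varphi(\bar a,y)$ which has a solution has one in the range of $f$. By $(*)$ and Lemma \ref{code}, some $\bar c$ serves $\bar a$.

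Since $\rho_2$ is existential, $e(\bar a\cat\bar c)$ determines whether $\bar c$ serves $\bar a$. Indeed, for each $i\in A$ it tells whether $\rho_2(\bar c,i,y)$ has a solution, whether it has two, and whether it has one satisfying a given $\varphi(\bar a,y)$. For the same reason it determines each $e(\bar a\cat f(i))$, and hence the set
\[W=\{q^+(\bar a\cat f(i)):i\in A\}.\]
These determinations are again operations on $V_{\alpha+\omega}$ in $N$. So $X'$ can search for a tuple that serves $a\circ s$ and compute the number of $W$.

Finally, $W$ is a cover. If $\bar b\circ h=\bar a$ and $j<|\bar b|$, then ``$(q(\bar b),h\cat j)\in q^+(\bar a\cat y)$'' is an existential $A$-formula with the solution $y=b_j$. It therefore has a solution of the form $f(i)$. By Lemma \ref{jump}, $X$ lists $q$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT1}]
The oracle $X''$ surveys $M$. By Lemma \ref{extension} it surveys a presentation of $M[G]$ and computes an $X$-chart on its $V_{\omega+\omega}$. If $M[G]\models\DC$, apply Theorem \ref{inversion}(2) with $\alpha=\omega$. In general, apply Theorem \ref{inversion}(1) with $X'$ in place of $X$.
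\end{proof}

\section{Computing the ground model}\label{S.ground}

We turn to the converse. A ground of a model of $\ZFC$ is definable, by the theorem of Laver \cite{Lav07} and Woodin. We use a level-by-level form of this fact, which rests on Hamkins's uniqueness lemma \cite[Lemma 7.2]{Rei07} and is set out in \cite[Section 2]{BHTU16}.

Let $N=M[G]$, where $M\models\ZFC$, and let $\delta>|\P|$ be an uncountable regular cardinal. Let $\lambda>\operatorname{rank}(\P)$ be a $\beth$-fixed point of $N$ with cofinality greater than $\delta$. Then $V_\lambda^M$ is the unique transitive $U\subseteq V_\lambda^N$ in $N$ such that
\begin{itemize}
\item $U$ satisfies Reitz's theory $\ZFC_\delta$;
\item $U\subseteq V_\lambda^N$ has the $\delta$-approximation and $\delta$-cover properties;
\item $\Pow(\delta)^U=\Pow(\delta)^M$ and $(\delta^+)^U=(\delta^+)^N$.
\end{itemize}
All that matters here is that these conditions on $\lambda$ and $U$ can be checked in $V_{\lambda+\omega}^N$. It follows that $\beta\mapsto V_\beta^M$ is local in $N$, with parameters. So membership in $M$ is local in $N$, and every local statement of $M$ translates effectively to a local statement of $N$.

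\begin{proof}[Proof of Main Theorem \ref{MT2}]
Assume (2). For the atomic diagram, (1) is Main Theorem \ref{MT1}. For the other diagrams it is the argument of \cite[Section 4]{HMW20}, which works for any $X$-computable generic filter. One searches through $G$ for a condition forcing the given formula or its negation. The forcing relation is $\Delta_1$ for $\Delta_0$ formulae, and preserves the classes $\Sigma_n$ and $\Pi_n$ for $n\geq1$.

Assume (1), and let $N$ be the given presentation of $M[G]$. If $Y$ surveys $N$, then $Y$ enumerates $M$ as a subset of $N$, and $Y$ surveys the presentation of $M$ given by that enumeration. Choose a limit $\alpha$ with $\P\in V_\alpha^M$. The sets $V_{\alpha+\omega}^M$ and $G$, and all relations in $M$, belong to $N$. By Lemma \ref{code}, listing the elements of $V_{\alpha+\omega}^M$ in their numerical order in $N$ gives an $X$-chart for $M$ in which $G$ is $X$-computable. This chart is $Y$-computable when $Y\geq_T X$.

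For the atomic diagram, take $Y=X''$ and apply Theorem \ref{inversion}(2) to $M$, with $U=G$. For the $\Delta_0$-diagram, take $Y=X'$ and apply Theorem \ref{inversion}(3).

For the remaining diagrams we may take $Y=X$, and the presentation obtained from the enumeration already works. The $\Sigma_2$ statements of $M$ are local in $M$, and therefore local in $N$. In particular $X$ enumerates the true $\Sigma_1$ and $\Pi_1$ statements of $M$, and so decides its $\Sigma_1$-diagram. By Lemma \ref{three} and induction, for $n\geq2$ each $\Sigma_n$ statement of $M$ translates effectively to a $\Sigma_n$ statement of $N$. This handles the $\Sigma_n$-diagrams and the elementary diagram.
\end{proof}

\begin{corollary}
Let $M\models\ZFC$ and $\P\in M$. For each of the diagrams in Main Theorem \ref{MT2}, an oracle computes that diagram for some presentation of $M$ if and only if it does so for some presentation of some extension of $M$ by $\P$. \qed
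\end{corollary}

\section{The $\Delta_0$-diagram is out of reach}\label{S.delta}

For the rest of the paper, assume that $\ZF$ has a transitive model and let $K$ be the minimal one. It satisfies $V=L$, and each of its elements is definable without parameters.

Say that $X$ \emph{tracks} $K$ if there is a computable function $f$, taking $n\geq3$ and a $\Sigma_n$ sentence $\sigma$ to a $\Sigma^0_n$ sentence about an oracle, such that $K\models\sigma$ if and only if $f(n,\sigma)$ is true of $X$. We show that a generic presentation of $K$, in the sense of \cite{AKMS89,Chi90}, falls one jump short of this.

\begin{lemma}\label{generic}
There is an oracle $X$ which computes $K$ but does not track $K$.
\end{lemma}

\begin{proof}
We build a surjection $g:\omega\to K$ by finite initial segments $\bar c$. The oracle $X$ will code the relations $g(i)\in g(j)$ and $g(i)=g(j)$, so that $X$ computes $K$.

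A $\Sigma^0_1$ sentence asserts that an oracle computation halts. We say that $\bar c$ forces it if the computation halts using only the part of $X$ determined by $\bar c$. For a $\Sigma^0_n$ sentence $\psi$, write $P_n(\bar c,\psi)$ if some extension of $\bar c$ forces $\psi$. A $\Sigma^0_{n+1}$ sentence $\exists m\,\neg\psi_m$ is forced by $\bar c$ if $\neg P_n(\bar c,\psi_m)$ for some $m$. For each $\psi$, we arrange that some initial segment of $g$ either forces $\psi$ or has no extension forcing $\psi$. By the usual induction, a sentence is then true of $X$ just in case an initial segment of $g$ forces it.

These relations are definable in $K$, and we compute their complexity. Use the types of Section \ref{S.forcing} with $\alpha=\omega$, so that no parameters are needed. The truth of $P_1(\bar c,\psi)$ can be read off from $e(\bar c)$. Moreover
\[P_{n+1}(\bar c,\exists m\,\neg\psi_m)\iff\exists m\,\exists\bar d\supseteq\bar c\ \neg P_n(\bar d,\psi_m).\]
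So $P_2(\bar c,\psi)$ can be read off from $e^+(\bar c)$. By Lemma \ref{reflect}, $e^+$ is a local function in $K$, and so $P_2$ is $\Delta_2$. Therefore $P_n$ is $\Sigma_{n-1}$ for all $n\geq3$.

Given $\bar c$ and a candidate $f$, we can now defeat $f$. Choose $n\geq3$ so that $\bar c$ has a $\Sigma_{n-1}$ definition in $K$. The set of $\Sigma_n$ sentences $\sigma$ with $P_n(\bar c,f(n,\sigma))$ is then $\Sigma_{n-1}$-definable without parameters. By the diagonal lemma there is a $\Sigma_n$ sentence $\sigma$ such that
\[K\models\sigma\iff\neg P_n(\bar c,f(n,\sigma)).\]
If $\sigma$ is true, then $f(n,\sigma)$ will be false of $X$. If $\sigma$ is false, extend $\bar c$ to force $f(n,\sigma)$. There are only countably many requirements, and we meet them in turn.
\end{proof}

Fix this $X$ from now on.

\begin{proof}[Proof of Main Theorem \ref{MT3}(1)]
If $X$ computed the $\Delta_0$-diagram of a presentation of some $K[G]$, then by Main Theorem \ref{MT2} it would compute that of a presentation of $K$. The truth of a $\Sigma_n$ sentence in $K$ would then be $\Sigma^0_n$ in $X$, uniformly. So $X$ would track $K$.
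\end{proof}

\section{Some choice is necessary}\label{S.choice}

Dependent choice entered the proof of Main Theorem \ref{MT1} through Lemma \ref{reflect}, which bounds the rank of a witness to an $\exists_2$ formula. Without choice such witnesses may first appear very high up, and their ranks can carry information. We shall build a model $M\models\ZF+\DC$, computed by $X$, in which this information is hidden until $\omega_1$ is collapsed. Any oracle computing the collapse extension will track $K$.

\subsection*{A statement with two blocks of quantifiers}

A \emph{square} over a two-element set $T$ is a directed $4$-cycle whose vertices are coloured alternately by the two elements of $T$. A family of pairs \emph{has squares} if there is a function assigning to each pair a square over it. A point $t\in T$ canonically gives a square on $\Z/4$, with the even vertices coloured $t$.

The sets $J_0,J_1$ in the next proof adapt the device by which Parlamento and Policriti \cite{PP88} express the axiom of infinity with an $\exists_2$ sentence.

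\begin{lemma}\label{gadget}
There is an $\exists_2$ formula $\chi(\bar w)$ for which $\ZF$ proves the following. Let $\langle T_k:k<\omega\rangle\in V_\delta$ be a sequence of disjoint pairs, where $\delta>\omega$ is a limit. Then there is $\bar w\in V_\delta$ such that:
\begin{enumerate}
\item[(i)] if the sequence has squares, then $\chi(\bar w)$ holds;
\item[(ii)] if $V_\delta\models\chi(\bar w)$, then an infinite subfamily has squares, by a function in $V_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\bigcup_kT_k$. The tuple $\bar w$ consists of $S$, $\Pow(S)$, $T_0$, and the codes of the relations ``$t,t'$ are the two points of one pair'' and ``$t'$ lies in the pair following that of $t$.'' These relations are then existential.

Given sets $Z$ and $D$, say that $c\in D$ has \emph{colour} $t\in S$ if some $z\in Z$ contains $c$ and $t$ and omits both points of the pair following that of $t$. Write $c\to c'$ if $c$ and $c'$ have colours $t$ and $t'$ which are the two points of one pair, and some $v\in c\mathbin\triangle c'$ contains $t'$. These notions are existential too. The formula $\chi$ asserts that there are $Z,D,B,J_0,J_1$ as follows.
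\begin{enumerate}
\item $Z\subseteq J_0\cup J_1$. Some member of $Z$ meets $T_0$, and no member of $Z$ includes any $T_k$.
\item No member of $Z\cup D$ belongs to $\Pow(S)$. Members of $Z$ are subsets of $S\cup D$, and members of $D$ are subsets of $S\cup D\cup B$.
\item If $x\in y\in y'$, with $x\in B$ and $y,y'\in D$, then $x\in y'$.
\item Suppose $x\in c\in z$, with $x\in B$, $c\in D$ and $z\in Z\cap J_i$. Then $x\subsetneq J_{1-i}$. Every $z'\in J_{1-i}\setminus x$ belongs to $Z$, and meets $T_{k+1}$ whenever $z$ meets $T_k$.
\item Each $c$ has at most one colour. If the colours of $c,c'$ are the two points $t,t'$ of a pair, then every $v\in c\mathbin\triangle c'$ contains $t$ or $t'$. The relation $\to$ is asymmetric, with in-degrees and out-degrees at most one.
\end{enumerate}
Apart from the existential clause in (1), all of this is universal. For instance, ``$z'$ meets $T_{k+1}$ whenever $z$ meets $T_k$'' says that whenever $t\in z$ and $\{t',t''\}$ is the pair following that of $t$, either $t'\in z'$ or $t''\in z'$.

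For (ii), take witnesses in $V_\delta$. By Lemma \ref{tags} they really satisfy (1)--(5). By (2), (3) and $\in$-induction, every member of $D$ has an element in $B$. By (2), every member of $Z$ has an element in $D$. So (1), (4) and induction show that each $T_k$ is met by some member of $Z$. If one member of $Z$ meets infinitely many pairs, it selects a point from each of them, and we are done. Otherwise each $z\in Z$ that meets a pair meets a last one. Then for infinitely many $k$ the set $C_k$ of elements of $D$ with a colour in $T_k$ is nonempty.

By (5) and Extensionality, any two oppositely coloured elements of $C_k$ are joined by exactly one arrow. If both colours occur, each therefore occurs at most twice. If each occurs twice, then $(C_k,\to)$ is a square. In all other cases we can define a point of $T_k$: the more frequent colour, or in case of a tie, the colour at the head of the only arrow. Either way we have defined a square over $T_k$, and the resulting function lies in $V_\delta$.

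For (i), let $U_n$ be the vertex set of the given square over $T_n$, with colouring $\col$ and predecessor map $u\mapsto u^-$. By recursion on $n$, put
\[x_n=\{S\}\cup\bigcup\{Z_m:m<n,\ n-m\text{ odd}\}.\]
For $y$ in the transitive closure of $U_n$, put $y^*=\{x_n\}\cup\{{y'}^*:y'\in y\}$. The map $y\mapsto y^*$ is injective. For $u\in U_n$, put
\[v_u=\{x_n,\col(u),u^*\},\qquad c_u=\{x_n,v_{u^-},v_u\}.\]
Let $D_n$ consist of all these $y^*$, $v_u$ and $c_u$. Let $Z_n$ consist of the sets $s\cup\{\col(u),c_u\}$, where $u\in U_n$ and $s$ is a transversal of $T_0,\dots,T_{n-1}$. Finally let
\[Z=\bigcup_nZ_n,\quad D=\bigcup_nD_n,\quad B=\{x_n:n<\omega\},\quad J_i=\{S\}\cup\bigcup_{n\equiv i\ (2)}Z_n.\]
Every member of $D_n\cup Z_n$ has rank strictly between those of $x_n$ and $x_{n+1}$, and $x_0$ has greater rank than $S$. So $x_n$ is the only element of $B$ in any member of $D_n$, and (1)--(4) follow directly. The coloured sets are the $c_u$, and $c_u$ has colour $\col(u)$. Both elements of $c_{u^-}\mathbin\triangle c_u=\{v_{u^{--}},v_u\}$ meet $S$ exactly in $\col(u)$. So the arrows are exactly $c_{u^-}\to c_u$, and (5) holds.
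\end{proof}

\subsection*{The model}

We use an Easton product of variants of Cohen's model with a sequence of pairs. For symmetric extensions and Easton forcing, see \cite[Chapter 15]{Jec03}. Work in $K$; in what follows $\omega_1$ always means $\omega_1^K$.

Call an ordinal $\gamma$ \emph{active} if the $\gamma$th set in the canonical well-order of $L$ is a pair $(\varphi,x)$, where $\varphi$ is a $\Sigma_2$ formula true of $x$. In that case let $\lambda(\gamma)$ be the least uncountable cardinal $\lambda$ with $x\in L_\lambda$ and $L_\lambda\models\varphi(x)$. Recall that $L_\lambda\prec_{\Sigma_1}L$ for every uncountable cardinal $\lambda$. Hence for $\delta=\aleph_\delta$,
\begin{equation}\label{correct}
\text{if }\lambda(\gamma)<\delta\text{ for all active }\gamma<\delta,\text{ then }L_\delta\prec_{\Sigma_2}L.
\end{equation}
Using G\"odel pairing, put $\kappa_\gamma=\aleph_{\omega+\langle\gamma,0\rangle+1}$ for every $\gamma$, and $\kappa'_\gamma=\aleph_{\omega+\langle\gamma,\lambda(\gamma)\rangle+1}$ for active $\gamma$. These regular cardinals are distinct, and $\kappa_\gamma<\kappa_\gamma'$.

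An \emph{index} is a tuple $(\kappa,\xi,i,\nu)$ with $\xi<\omega_1$ and $\nu<\kappa$, where either $\kappa=\kappa_\gamma$ and $i\in\Z/2$, or $\kappa=\kappa'_\gamma$ and $i\in\Z/4$. The indices with given $\kappa,\xi,i$ form the \emph{side} $(\kappa,\xi,i)$. Let $\Q$ be the Easton product over $\kappa$ of the forcing which adds a Cohen subset of $\kappa$ for each index beginning with $\kappa$, using conditions of size less than $\kappa$. For a cardinal $\eta$, let $I_\eta$ and $\Q_\eta$ be the parts with $\kappa\le\eta$.

A permutation of $I_\eta$ is \emph{admissible} if there are $m(\gamma,\xi)\in\Z/4$ such that it maps each side $(\kappa,\xi,i)$ with $\kappa\in\{\kappa_\gamma,\kappa'_\gamma\}$ onto the side $(\kappa,\xi,i+m(\gamma,\xi))$. A name is \emph{symmetric} if it is fixed by all admissible permutations that fix pointwise some countable set of indices, its \emph{support}. Let $\HS_\eta$ be the class of hereditarily symmetric $\Q_\eta$-names. Whether $\kappa'_\gamma$ exists and is at most $\eta$ is decided by looking at cardinals below $\eta$. So the map from $\eta$ to $\Q_\eta$ and its group of admissible permutations is local in $K$.

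A condition uses fewer than $\kappa$ indices from a side of size $\kappa$. We can therefore make any two conditions compatible by a permutation preserving every side. In the same way we obtain the usual restriction principle.
\begin{itemize}
\item[(R)] Let $\Lambda$ be a union of sides, and let $F\subseteq\Lambda$ meet each side in a set of smaller cardinality than that side. Suppose $p$ forces a statement whose names are fixed by all side-preserving permutations of $\Lambda$ that fix $F$ pointwise. Then $p$ still forces it after the indices in $\Lambda\setminus F$ are deleted.
\end{itemize}

Suppose that $H\subseteq\Q$ is a filter such that each $H_\eta=H\cap\Q_\eta$ is $K$-generic. Let $M_\eta\models\ZF$ be the symmetric extension given by $\HS_\eta$ and $H_\eta$. These models increase with $\eta$. Let $M=\bigcup_\eta M_\eta$.

\begin{lemma}\label{model}
$M\models\ZF+\DC$. It has the same cardinals and the same subsets of $V_{\omega+\omega}$ as $K$. If $\delta=\aleph_\delta$, then $V_\delta^M\subseteq M_\delta$.
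\end{lemma}

\begin{proof}
We may assume that $H$ meets every definable dense class. To see this, list those classes as $D_0,D_1,\dots$, and modify $H$ on successive intervals $(\eta_k,\eta_{k+1}]$, with the $\eta_k$ cofinal in $K$. Suppose $H_{\eta_k}$ has been settled. By its genericity there is $p\in D_k$ whose restriction to $\Q_{\eta_k}$ lies in $H_{\eta_k}$. Choose $\eta_{k+1}$ with $p\in\Q_{\eta_{k+1}}$. By a density argument, some side-preserving permutation of $I_{\eta_{k+1}}\setminus I_{\eta_k}$ in $K$ moves $H$ so that it contains $p$. These permutations change none of the models $M_\eta$.

By Easton's analysis, $K[H]$ satisfies $\ZFC$ with a predicate for $H$. It has the same cardinals as $K$ and no new sequences of ordinals of length $\aleph_\omega$, and so no new subsets of $V_{\omega+\omega}$. If $\delta=\aleph_\delta$, each element of $V_\delta^{K[H]}$ belongs to $K[H_\eta]$ for some $\eta<\delta$.

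We claim that $M\cap K[H_\eta]=M_\eta$. Let $x\in M\cap K[H_\eta]$. By $\in$-induction we may suppose $x\subseteq M_\eta$. Take for $x$ a $\Q_\eta$-name $\dot z$, and also a name $\dot x\in\HS_{\eta'}$ with support $E$, where $\eta'>\eta$. Enlarge $E$ so that whenever it contains an index $(\kappa'_\gamma,\xi,i,\nu)$, it contains $(\kappa_\gamma,\xi,0,0)$. By (R), $\dot x=\dot z$ is forced by a condition $r_0\cup p\in H$, where $r_0\in\Q_\eta$ and $p$ uses only indices from $E\setminus I_\eta$. Let $W$ be the set of names in $\HS_\eta$ below a sufficiently large name rank, and put
\[\dot y=\{(\sigma,r)\in W\times\Q_\eta:r\cup p\Vdash\sigma\in\dot x\}.\]
Since $r_0\cup p\Vdash\dot x=\dot z$, the value of $\dot y$ is $x$.

Every admissible permutation of $I_\eta$ fixing $E\cap I_\eta$ pointwise extends to an admissible permutation of $I_{\eta'}$ fixing $E$ pointwise. Indeed, we are obliged to move the new sides $(\kappa'_\gamma,\xi,i)$ only when the sides $(\kappa_\gamma,\xi,i)$ are exchanged, and then $E$ meets none of them. The extension fixes $p$ and $\dot x$. Thus $\dot y\in\HS_\eta$, which proves the claim.

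It follows that $M\cap V_\delta^{K[H]}=V_\delta^{M_\delta}\in M$ whenever $\delta=\aleph_\delta$. So $M$ is a transitive, almost universal class of $(K[H],H)$, closed under the G\"odel operations. Hence $M\models\ZF$ by \cite[Theorem 13.9]{Jec03}. Finally, an $\omega$-sequence of elements of $M$ in $K[H]$ is given by an $\omega$-sequence of names from some $\HS_\eta$, and this sequence of names lies in $K$. The union of their supports is countable. So $M$ is closed under $\omega$-sequences in $K[H]$, and $M\models\DC$.
\end{proof}

\begin{lemma}\label{computeM}
The filter $H$ can be chosen so that $X$ computes $M$.
\end{lemma}

\begin{proof}
The oracle $X''$ surveys an $X$-computable presentation of $K$. So it enumerates the pairs $(\eta,D)$ with $D$ dense in $\Q_\eta$. It can then compute a descending sequence in $\Q$ such that, for each such pair, some term restricts to an element of $D$. Let $H$ be the filter generated by this sequence. Then each $H_\eta$ is $K$-generic, and $H$ is c.e.\ in $X''$.

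Present $M$ by means of hereditarily symmetric names. If $\lambda<\delta=\aleph_\delta$, then $V_\lambda^M=V_\lambda^{M_\delta}$. A name for this set is obtained by the recursion for $\Nm_\lambda$ in Lemma \ref{extension}, keeping only the names in $\HS_\delta$ at each step. That recursion is local in $\lambda$ and $\delta$. So the proof of Lemma \ref{extension} shows that $X''$ surveys this presentation of $M$.

The relations on $V_{\omega+\omega}$ in $M$ are those in $K$. By Lemma \ref{code} and the use of check names, $X''$ computes an $X$-chart on $V_{\omega+\omega}^M$. Since $M\models\DC$, Theorem \ref{inversion}(2) applies.
\end{proof}

Fix this $H$ and $M$. Let $A^\kappa_{\xi,i}$ be the set of Cohen subsets added on the side $(\kappa,\xi,i)$, and let
\[T^\gamma_\xi=\{A^{\kappa_\gamma}_{\xi,0},A^{\kappa_\gamma}_{\xi,1}\}.\]
The sequence $\langle T^\gamma_\xi:\xi<\omega_1\rangle$ of disjoint pairs has a name with empty support. If $\gamma$ is active, this sequence has squares in $M$. The square over $T^\gamma_\xi$ has the vertices $A^{\kappa'_\gamma}_{\xi,i}$, in the cyclic order of $i\in\Z/4$, with the $i$th vertex coloured $A^{\kappa_\gamma}_{\xi,i\bmod2}$. Every admissible permutation respects this assignment. We next show that squares do not appear early.

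\begin{lemma}\label{nosquares}
Let $G\subseteq\Col(\omega,\omega_1)$ be $M$-generic. Suppose that $\delta=\aleph_\delta$ in $K$, and that $\gamma$ is active with $\gamma<\delta\le\lambda(\gamma)$. Then no function in $M_\delta[G]$ assigns squares to the pairs $T^\gamma_\xi$ for an unbounded set of $\xi<\omega_1$.
\end{lemma}

\begin{proof}
The collapse has the same subsets in $K$ and $K[H_\delta]$, so $H_\delta\times G$ is $K$-generic for the product. Each element of $M_\delta[G]$ is given by a name in $\HS_\delta$ for a collapse name. We regard these as names for the product, on whose second factor the permutations act trivially. They have countable supports.

Suppose $\dot s$ names such a function. Choose $\xi$ in its domain so that the support of $\dot s$ misses the union $\Lambda$ of the two sides $(\kappa_\gamma,\xi,0)$ and $(\kappa_\gamma,\xi,1)$. Since $\kappa_\gamma<\delta<\kappa'_\gamma$, every permutation of $\Lambda$ that preserves or exchanges these sides is admissible on $I_\delta$, and it fixes $\dot s$.

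Take a name $\dot u$ with countable support, and a condition forcing that $\dot s(\xi)$ is a square over $T^\gamma_\xi$ in which $\dot u$ is a vertex of colour $A^{\kappa_\gamma}_{\xi,0}$. Write this condition as $r\cup a$, where $a$ is its part on $\Lambda$. Put $b=a$ to begin with. Let $F\subseteq\Lambda$ be a nonempty set of size less than $\kappa_\gamma$, containing the indices used by $a$ and the part of the support of $\dot u$ in $\Lambda$.

Call an injection $j:F\to\Lambda$ \emph{even} if it preserves sides and \emph{odd} if it reverses them. Such a $j$ extends to a permutation of $\Lambda$ of the same kind. The image $\dot u_j$ of $\dot u$ does not depend on the extension, or on later enlargements of $F$. If $j$ and $k$ are even or odd injections with disjoint ranges, then $r\cup j(a)\cup k(b)$ forces that $\dot u_j$ and $\dot u_k$ are vertices of $\dot s(\xi)$. They have the same colour exactly when $j$ and $k$ have the same parity.

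Let $\dot u_k-\dot u_j\in\Z/4$ denote the directed distance in the square. Take $j$ and $k$ even, and extend $r\cup j(a)\cup k(b)$ to decide this distance. By (R) we can do so merely by strengthening $r$, $a$ and $b$, with $a$ and $b$ still using only indices in $F$. Then do the same for an even $j$ and an odd $k$. Any two disjoint pairs $(j,k)$ of the same relative parity are carried to one another by a permutation of $\Lambda$ that preserves or exchanges the sides. So there are an even $d_0\in\Z/4$ and an odd $d_1\in\Z/4$ such that, for all $j,k$ with disjoint ranges,
\[r\cup j(a)\cup k(b)\ \Vdash\ \dot u_k-\dot u_j=\begin{cases}d_0&\text{if $j,k$ have the same parity,}\\ d_1&\text{otherwise.}\end{cases}\]
Now take $j_0,k_0$ even and $j_1,k_1$ odd, with pairwise disjoint ranges. The condition $r\cup j_0(a)\cup j_1(a)\cup k_0(b)\cup k_1(b)$ forces
\[2d_0=(\dot u_{k_0}-\dot u_{j_0})+(\dot u_{k_1}-\dot u_{j_1})=(\dot u_{k_1}-\dot u_{j_0})+(\dot u_{k_0}-\dot u_{j_1})=2d_1.\]
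But $2d_0=0$ and $2d_1=2$ in $\Z/4$.
\end{proof}

\subsection*{The collapse reveals too much}

\begin{proof}[Proof of Main Theorem \ref{MT3}(2)]
By Lemmas \ref{model} and \ref{computeM}, $X$ computes $M$ and $M\models\ZF+\DC$. Let $N=M[G]$ be any extension by $\Col(\omega,\omega_1)$. Note that $L^N=K$.

In $N$, call $\delta$ \emph{good} if $\delta=\aleph_\delta$ and every $\bar w\in V_\delta$ satisfying $\chi(\bar w)$ also satisfies it in $V_\delta$. A good ordinal is an $\aleph$-fixed point in $K$ as well.

We claim that $L_\delta\prec_{\Sigma_2}K$ for every good $\delta$. Otherwise, by \eqref{correct}, there is an active $\gamma<\delta\le\lambda(\gamma)$. In $N$, take an increasing sequence $\langle\xi_k:k<\omega\rangle$ cofinal in $\omega_1^K$. The sequence $\langle T^\gamma_{\xi_k}:k<\omega\rangle$ lies in $V_\delta^N$ and has squares in $N$. By Lemma \ref{gadget} and goodness, an infinite subfamily has squares by a function in $V_\delta^N$. Every element of $V_\delta^N$ has a name in some $\Nm_\beta^M$ with $\beta<\delta$, and such names lie in $V_\delta^M\subseteq M_\delta$. So the function belongs to $M_\delta[G]$, contrary to Lemma \ref{nosquares}.

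Let $\sigma(\bar x)$ be a $\Sigma_3$ formula and let $\bar x\in K$. Then
\[K\models\sigma(\bar x)\iff\text{there is a good $\delta$ with $\bar x\in L_\delta$ and $L_\delta\models\sigma(\bar x)$.}\]
The forward direction is the reflection theorem in $N$, and the backward direction follows from the claim.

The right side can be written as an $\exists_3$ formula in $N$. It asserts that there are $\delta$, $v$ and $\bar c$ with two properties. The first is that $\delta=\aleph_\delta$, $v=V_\delta$, $\bar x\in L_\delta$, $L_\delta\models\sigma(\bar x)$, and $\bar c$ is the code of the relation $\{\bar w\in v:v\models\chi(\bar w)\}$. This is local, and so is $\exists_3$ by Lemma \ref{three}. The second is
\[\forall\bar w\in v\,\bigl(\chi(\bar w)\to\rho_k(\bar c,\bar w)\bigr),\]
where $k$ is the length of $\bar w$. This is $\forall\exists$, since $\chi$ is $\exists_2$ and $\rho_k$ is existential.

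The formula $x\in L$ is $\Sigma_1$, hence also $\exists_3$. By induction, for every $n\geq3$ each $\Sigma_n$ statement about $K$ translates effectively to an equivalent $\exists_n$ statement about $N$. If $X$ computed $N$, these statements would be uniformly $\Sigma^0_n$ in $X$. Then $X$ would track $K$, contrary to Lemma \ref{generic}.
\end{proof}

We have not determined whether the transitive model in Main Theorem \ref{MT3} can be replaced by the mere consistency of $\ZF$. Two further points remain open. The proof of Main Theorem \ref{MT1} uses finitely many parameters besides $\P$, and the proof of Main Theorem \ref{MT2} uses the definability of grounds in $\ZFC$.

\begin{question}
Is there a single Turing functional which, given only $\P$ and the atomic diagram of a model $M\models\ZFC$, outputs a presentation of some extension of $M$ by $\P$?
\end{question}

\begin{question}
If $M\models\ZF$, must every presentation of a set-forcing extension of $M$ compute a presentation of $M$?
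\end{question}

\end{document}
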